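\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\rH}{\tilde{\mathrm{H}}}
\newcommand{\rh}{\tilde{\mathrm{h}}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\LK}{\mathrm{L}_{\KK}}

\title{Intersections, Joins and \\ the Kalai--Meshulam Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\rh_i$ for the $i$-th reduced Betti number over a field. Kalai and
Meshulam used a spectral sequence to prove that any two simplicial complexes
$X,Y$ on a common finite vertex set satisfy
$$
\rh_{k-1}(X\cap Y) \leq \sum_{\sigma \in Y} \sum_{i+j=k}
\rh_{i-1}(X[\sigma])\cdot \rh_{j-1}(\lk(Y,\sigma))~.
$$
We give a short elementary proof. One Mayer--Vietoris sequence, applied
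vertex by vertex, leads from the intersection $X \cap Y$ to the joins
$X[\sigma]*\lk(Y,\sigma)$. The same sequence completes the deduction of the
subadditivity of Leray numbers, and hence of Terai's conjecture on the
regularity of square-free monomial ideals.
\end{abstract}

\section{Introduction}

By a {\it complex} on a finite set $V$ we mean a family of subsets of $V$
that is closed under taking subsets. Singletons need not be faces, and both
$\{\emptyset\}$ and the void family $\{\}$ are allowed. A complex $X$ and a
set $\sigma \subset V$ determine the {\it induced subcomplex} and the
{\it link}
$$
X[\sigma]=\{\tau \subset \sigma : \tau \in X\}~,\qquad
\lk(X,\sigma)=\{\tau \subset V-\sigma : \tau \cup \sigma \in X\}~.
$$
The {\it join} of complexes $K,L$ on disjoint sets is
$K*L=\{\alpha \cup \beta : \alpha \in K,\ \beta \in L\}$, and $\Delta(A)$ is
the complex of all subsets of $A$. Fix a field $\KK$. The reduced homology
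$\rH_*(X)$ is that of the augmented chain complex over $\KK$, which has a
generator of degree $|\tau|-1$ for each face $\tau$, the empty face included.
Put $\rh_i(X)=\dim_{\KK}\rH_i(X)$. The purpose of this note is to give a
simple proof of the following result.

\begin{theorem}[Kalai and Meshulam \cite{KM06}]
\label{main}
For any complexes $X,Y$ on $V$ and any $k \geq 0$,
\begin{equation}
\label{ineq}
\rh_{k-1}(X\cap Y) \leq \sum_{\sigma \in Y} \sum_{i+j=k}
\rh_{i-1}(X[\sigma])\cdot \rh_{j-1}(\lk(Y,\sigma))~.
\end{equation}
\end{theorem}

\noindent
{\bf Example:} Let $K$ be a complex on $B \subset V$ and let $L$ be a complex
on $V-B$. If $X=K*\Delta(V-B)$ and $Y=\Delta(B)*L$, then $X \cap Y=K*L$. Here
$X[\sigma]$ is a cone unless $\sigma \subset B$, and $\lk(Y,\sigma)$ is a cone
unless $\sigma \supset B$. Thus only $\sigma=B$ contributes to (\ref{ineq}),
and equality holds by the K\"unneth formula
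\begin{equation}
\label{join}
\rh_{k-1}(K*L)=\sum_{i+j=k}\rh_{i-1}(K)\cdot\rh_{j-1}(L)~.
\end{equation}
Our proof reduces the general case to this formula.
\medskip

The main application of Theorem \ref{main} concerns the {\it Leray number}
$\LK(X)$, a parameter that plays a central role in topological Helly type
theorems. It is the least $d \geq 0$ for which $\rH_i(X[S])=0$ whenever
$S \subset V$ and $i \geq d$.

\begin{theorem}[\cite{KM06}]
\label{leray}
Any complexes $X_1,\ldots,X_r$ on $V$ satisfy
$$
\LK\Bigl(\bigcap_{t=1}^r X_t\Bigr) \leq \sum_{t=1}^r \LK(X_t)~,\qquad
\LK\Bigl(\bigcup_{t=1}^r X_t\Bigr) \leq \sum_{t=1}^r \LK(X_t)+r-1~.
$$
\end{theorem}

This has an algebraic translation. Every square-free monomial ideal of
$\KK[x_v : v \in V]$ has the form
$I_X=(\prod_{v \in \tau}x_v : \tau \notin X)$ for a complex $X$, and
$I_X+I_Y=I_{X \cap Y}$, $I_X \cap I_Y=I_{X \cup Y}$. When $I_X$ is nonzero and
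proper, its Castelnuovo--Mumford regularity is $\reg(I_X)=\LK(X)+1$, by
Hochster's formula \cite{H77}. Theorem \ref{leray} therefore gives the
following inequalities, which had been conjectured by Terai \cite{T01}.

\begin{theorem}[\cite{KM06}]
\label{mono}
If $I,J$ are nonzero proper square-free monomial ideals, then
$$
\reg(I+J) \leq \reg(I)+\reg(J)-1~,\qquad
\reg(I \cap J) \leq \reg(I)+\reg(J)~.
$$
\end{theorem}

The proof of Theorem \ref{main} in \cite{KM06} replaces the pair
$(Y,X \cap Y)$ by a pair of spaces built from dual cells, inside the product
of $Y$ with its barycentric subdivision. A contractible fiber argument shows
that the homology is unchanged. The new pair is then filtered, and the first
page of the resulting spectral sequence is computed by excision and the
K\"unneth formula. The same method was extended to multiple point sets in
\cite{KM08}. Herzog \cite{He07} found an algebraic proof of
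Theorem \ref{mono}, valid for all monomial ideals, by building a free
resolution for $I+J$ out of resolutions for $I$ and $J$. In the square-free
case, the Betti number bounds given by that resolution involve the induced
subcomplexes of both $X$ and $Y$, rather than the links in (\ref{ineq}).

The argument below needs no subdivision, fiber argument, spectral sequence or
free resolution, and all the complexes in it are subcomplexes of $\Delta(V)$.
Section \ref{s:mv} contains the one exact sequence that we need, followed by
the proof of Theorem \ref{main}. In Section \ref{s:leray} we use this sequence
again to obtain Theorem \ref{leray}.

\section{An Exact Sequence for $\rH_*(Z(A,B))$}
\label{s:mv}

We use three standard facts. The first is formula (\ref{join}), which holds
because the augmented chain complex of $K*L$ is, up to a shift by one, the
tensor product of those of $K$ and $L$. The second is the Mayer--Vietoris
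sequence of the augmented chain complexes. The third is that $\rH_*(C)=0$ if
$C$ is a {\it cone} with apex $v$, that is, if $\tau \cup \{v\} \in C$ for all
$\tau \in C$. With our conventions, void complexes and the complex
$\{\emptyset\}$ are not exceptions to any of these facts.

Fix complexes $X,Y$ on $V$, and abbreviate $A \cup \{v\}$ to $A+v$. For
$A,B \subset V$ define
$$
Z(A,B)=\{\tau \subset V ~:~ \tau-A \in X ~\text{ and }~ \tau \cup B \in Y\}~.
$$
Both conditions pass to subsets of $\tau$, so $Z(A,B)$ is a complex.

\begin{proposition}
\label{seq}
For all $A,B \subset V$ and $v \in V$ there is a long exact sequence
$$
\cdots \to \rH_m\bigl(Z(A,B+v)\bigr) \to \rH_m\bigl(Z(A,B)\bigr)
\to \rH_m\bigl(Z(A+v,B)\bigr) \to \cdots
$$
\end{proposition}

\noindent
{\bf Proof:} Let $K=Z(A,B)$ and $C=Z(A+v,B+v)$. Adding $v$ to $\tau$ changes
neither $\tau-(A+v)$ nor $\tau \cup (B+v)$, so $C$ is a cone and $\rH_*(C)=0$.
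By Mayer--Vietoris it suffices to check that
$$
K \cap C=Z(A,B+v)~,\qquad K \cup C=Z(A+v,B)~.
$$
Enlarging $A$ weakens the condition $\tau-A \in X$, while enlarging $B$
strengthens the condition $\tau \cup B \in Y$. This gives the first equality,
as well as the inclusion $K \cup C \subset Z(A+v,B)$. Conversely, let
$\tau \in Z(A+v,B)$. If $v \notin \tau$, then $\tau-A=\tau-(A+v) \in X$, so
$\tau \in K$. If $v \in \tau$, then $\tau \cup (B+v)=\tau \cup B \in Y$, so
$\tau \in C$.
\hfill $\Box$
\medskip

\noindent
{\bf Remark:} For $X=\Delta(V-\{v\})$ and $A=B=\emptyset$, this is the
familiar sequence that relates $Y$ to the link and the deletion of $v$.
Applying that special case one vertex at a time is a standard technique. It
is used in \cite[Claim 3.2]{KM06} and in \cite[Section 2]{KM21} to compare the
links and the induced subcomplexes of a single complex. What we add is the
family $Z(A,B)$, which makes the technique work for two complexes, and for
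which we know of no earlier reference.
\medskip

\noindent
{\bf Proof of Theorem \ref{main}:} By Proposition \ref{seq},
$$
\rh_{k-1}\bigl(Z(A,B)\bigr) \leq
\rh_{k-1}\bigl(Z(A+v,B)\bigr)+\rh_{k-1}\bigl(Z(A,B+v)\bigr)~.
$$
Start from $Z(\emptyset,\emptyset)=X \cap Y$ and, for each $v \in V$ in turn,
apply this inequality to every term obtained so far. Each vertex is placed
either in $A$ or in $B$, so we arrive at
\begin{equation}
\label{sum}
\rh_{k-1}(X \cap Y) \leq
\sum_{\sigma \subset V}\rh_{k-1}\bigl(Z(V-\sigma,\sigma)\bigr)~.
\end{equation}
A set $\tau$ lies in $Z(V-\sigma,\sigma)$ iff $\tau \cap \sigma \in X$ and
$(\tau-\sigma) \cup \sigma \in Y$. In other words,
$$
Z(V-\sigma,\sigma)=X[\sigma]*\lk(Y,\sigma)~.
$$
This complex is void when $\sigma \notin Y$. Evaluating the remaining terms of
(\ref{sum}) by (\ref{join}) gives (\ref{ineq}).
\hfill $\Box$

\section{Leray Numbers of Intersections and Unions}
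\label{s:leray}

We deduce Theorem \ref{leray} as in \cite{KM06}, using the following known
fact (compare \cite[Proposition 3.1]{KM06}).

\begin{proposition}
\label{link}
$\LK(\lk(Y,\sigma)) \leq \LK(Y)$ for every complex $Y$ and every
$\sigma \in Y$.
\end{proposition}

\noindent
{\bf Proof:} A link can be formed one vertex at a time, so we may assume that
$\sigma=\{v\}$. Let $S \subset V-\{v\}$, and take $X=\Delta(S)$ in the
definition of $Z$. Then
$$
Z(\{v\},\emptyset)=Y[S+v]~,\quad
Z(\emptyset,\{v\})=\lk(Y,\sigma)[S]~,\quad
Z(\emptyset,\emptyset)=Y[S]~,
$$
so Proposition \ref{seq} gives an exact sequence
$$
\rH_{m+1}\bigl(Y[S+v]\bigr) \to \rH_m\bigl(\lk(Y,\sigma)[S]\bigr)
\to \rH_m\bigl(Y[S]\bigr)~.
$$
For $m \geq \LK(Y)$ the outer groups are zero, and hence so is the middle one.
\hfill $\Box$
\medskip

\noindent
{\bf Proof of Theorem \ref{leray}:} We treat two complexes $X,Y$; the general
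case follows by induction on $r$. Put $a=\LK(X)$ and $b=\LK(Y)$, and fix
$S \subset V$. The complexes $X'=X[S]$ and $Y'=Y[S]$ have Leray numbers at
most $a$ and $b$. Their intersection is $(X \cap Y)[S]$ and their union is
$(X \cup Y)[S]$.

Apply (\ref{ineq}) to $X',Y'$ with $k-1 \geq a+b$. Every term has
$i-1 \geq a$ or $j-1 \geq b$. In the first case its first factor is zero. In
the second case its second factor is zero, by Proposition \ref{link}. Thus
$\rH_{k-1}(X' \cap Y')=0$, which proves that $\LK(X \cap Y) \leq a+b$.

For $m \geq a+b+1$, Mayer--Vietoris now gives
$$
\rh_m(X' \cup Y') \leq \rh_m(X')+\rh_m(Y')+\rh_{m-1}(X' \cap Y')=0~,
$$
so $\LK(X \cup Y) \leq a+b+1$.
\hfill $\Box$

\end{document}
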